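\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\Int}{Int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Cohomology classes of weak symplectic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The weak fillings of a contact manifold $M$ determine a subset of
$H^2(M;\R)$. We show that in dimension at least five one can remove from
this set any finite union of subspaces cut out by $2$-spheres of Chern
number zero, keeping all other classes, and without changing the manifold
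or the almost contact structure. For simply connected Stein fillable
manifolds with $c_1=0$ it follows that the homotopy class contains a
weakly but not strongly fillable contact structure if and only if
$b_2>0$, and that the complement of every rational subspace arrangement
occurs as the set of classes of weak fillings.
\end{abstract}

\maketitle

\section{Introduction}
The first contact manifolds with a weak but no strong symplectic filling
were found by Eliashberg~\cite{elia96} on the $3$-torus.
Niederkr\"uger and Wendl~\cite{niwe11} showed how the obstructions to
weak fillings in dimension three depend on the cohomology class of the
symplectic form on the boundary. In higher dimensions, weak fillings were
defined by Massot, Niederkr\"uger and Wendl~\cite{mnw13}. They proved
that a weak filling can be made strong if this class vanishes, and they
gave $5$-dimensional examples that are weakly but not strongly fillable.
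Examples in all dimensions, on products with a $2$-torus, are due to
Bowden, Gironella and Moreno~\cite{bgm22}. For more recent obstructions
to weak fillings see \cite{cagi24} and~\cite{zhou26}.

Bowden, Gironella, Moreno and Zhou~\cite{bgmz} have suggested that in
higher dimensions such phenomena ought to occur regardless of the smooth
topology. By taking connected sums with exotic contact spheres, they
separated tight from strongly fillable, and Liouville from Weinstein
fillable contact structures on a \emph{given} manifold and in a given
homotopy class. Weak and strong fillability coincide on spheres, and this
step of the hierarchy is left aside in~\cite{bgmz}. So one may ask on
which manifolds the two notions differ and, more precisely, which subsets
of $H^2(M;\R)$ arise as the set $\calW(\xi)$ of classes of weak fillings
of a contact structure $\xi$ on~$M$.

Our main result (Theorem~\ref{thm:main}) says that any contact structure
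in dimension at least five can be changed, within its almost contact
class, so that $\calW(\xi)$ loses a prescribed finite union of subspaces
and nothing else. The subspaces have to be cut out by $2$-spheres on
which $c_1$ vanishes. On a simply connected Stein fillable manifold we
can then realise as $\calW(\xi)$ the complement of any arrangement of
rational subspaces containing~$c_1$ (Corollary~\ref{cor:simply}). For
$c_1=0$ this settles the first question on these manifolds: the two
notions differ exactly when $b_2>0$. There is then even a contact
structure that is weakly fillable for every class except zero. Other
fundamental groups are covered by Corollary~\ref{cor:cone}. The cases
that remain open are listed in Section~\ref{subsection:limits}.

The construction rests on the fragility of squared Dehn twists
discovered by Seidel~\cite{seid08}, that is, the fact that they become
trivial under a non-exact deformation of the symplectic form. In
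Section~\ref{section:Legendrian} we apply this mechanism to a Brunnian
braid. The outcome is a Legendrian sphere that bounds a Lagrangian disc
after a deformation in any nonzero class, but which, as a consequence of
Dehornoy's theorem~\cite{deho94}, can be made loose by surgery. Related
uses of Dehn twists appear in the work of Chiang, Ding and van
Koert~\cite{cdk16} on non-fillable open books, and in that of Murphy and
Siegel~\cite{musi18} on subflexible domains. In
Section~\ref{section:construction} we perform contact $(+1)$-surgery on a
spun copy of this sphere, and we remove the superfluous topology by
flexible surgeries, as is done in~\cite{bgmz}.

\section{Conventions}
\label{section:conventions}
Contact structures $\xi=\ker\alpha$ are cooriented and live on manifolds
of dimension $2n+1\geq 5$. They are called homotopic if the underlying
almost contact structures are. A compact symplectic manifold $(W,\omega)$
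with oriented boundary $M$ is a \emph{weak filling} of $(M,\xi)$ if
\[ \alpha\wedge(\omega|_{TM}+c\,\rmd\alpha)^n>0
\quad\text{for all $c\geq 0$},\]
see~\cite{mnw13}. Unless we specify a coefficient, surgery means
Weinstein surgery along framed isotropic spheres. Contact $(+1)$-surgery
is the inverse of surgery along a Legendrian sphere. A disconnected
contact manifold is called overtwisted if one of its components is
overtwisted in the sense of~\cite{bem15}.

A connected Legendrian submanifold is \emph{loose}~\cite{murp} if in some
chart it is the product of a zigzag in $\R^3$ with the zero section of a
cotangent box, the box being large relative to the action of the zigzag.
Hence the product of a loose chart with $(\C^k,\R^k)$ contains a loose
chart. Equivalently, one may replace the box by any neighbourhood of the
zero section in the cotangent bundle of a closed manifold, see
\cite[Section~2.1]{cmp19}. Besides the existence $h$-principles for
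subcritical isotropic and for loose Legendrian embeddings
\cite{ciel12,murp}, we shall use three results.
\begin{enumerate}
\item[(A)] An overtwisted contact manifold has no weak
filling~\cite{ssz}.
\item[(B)] Contact $(+1)$-surgery along a loose Legendrian sphere yields
an overtwisted manifold \cite[Theorem~1.1]{cmp19}.
\item[(C)] Surgery along a subcritical or a loose sphere in an
overtwisted manifold yields an overtwisted manifold
\cite[Proposition~2.12]{cmp19}.
\end{enumerate}
Notice that (A) holds without any assumption of semipositivity.

\section{Weak fillings and surgery}
\label{section:surgery}
Let $(M,\xi)$ be a closed contact manifold.

\begin{defn}
We write $\calW(\xi)\subset H^2(M;\R)$ for the set of classes
$[\omega|_{TM}]$, where $(W,\omega)$ ranges over all weak fillings of
$(M,\xi)$.
\end{defn}

This set is invariant under multiplication by positive numbers. It
contains $0$ if and only if $\xi$ is strongly fillable
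\cite[Proposition~6]{mnw13}. If $(W,\omega)$ is a strong filling and
$\sigma$ a closed $2$-form on~$W$, then $c\,\omega+\sigma$ defines a weak
filling for large~$c$, so $\calW(\xi)$ contains the image of $H^2(W;\R)$.

The next lemma combines the collar construction of
\cite[Lemma~2.10]{mnw13} with the device of absorbing a closed form into
a large exact one, for which see also \cite[Corollary~5.1]{dige12}.

\begin{lem}
\label{lem:cobordism}
Let $(X,\lambda)$ be a Liouville cobordism from $(M_-,\xi_-)$ to
$(M_+,\xi_+)$, and let $b\in H^2(X;\R)$. If $b|_{M_-}\in\calW(\xi_-)$,
then $b|_{M_+}\in\calW(\xi_+)$.
\end{lem}

\begin{proof}
Represent $b$ by a $2$-form $\sigma$, and write $\sigma_-,\alpha$ for the
restrictions of $\sigma,\lambda$ to~$TM_-$. There is a weak filling
$(W,\omega)$ of $M_-$ with $\omega|_{TM_-}=\sigma_-+\rmd\gamma$. On
$[0,c]\times M_-$ consider the form
\[ \sigma_-+\rmd(\chi(t)\gamma)+\rmd(t\alpha),\]
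where $\chi$ is equal to $1$ on $[0,c/2]$ and decreases to $\chi(c)=0$
with $|\chi'|\leq 4/c$. Its top power is a positive multiple of
\[ \rmd t\wedge(\alpha+\chi'\gamma)\wedge
(\sigma_-+\chi\,\rmd\gamma+t\,\rmd\alpha)^n.\]
This is positive for $t\leq c/2$ by the weak filling condition, and for
$t\geq c/2$ if $c$ is large. For large $c$ the form
$c\,\rmd\lambda+\sigma$ is symplectic on $X$ and satisfies the weak
filling condition along~$M_+$. The forms on $W$, $[0,c]\times M_-$ and
$X$ restrict to the same $2$-forms on the common boundaries, so the three
pieces can be glued.
\end{proof}

\begin{defn}
A framed link $K\subset(M,\xi)$ of isotropic $2$-spheres is called
\emph{overtwisting} if surgery along $K$ produces an overtwisted manifold.
\end{defn}

\begin{lem}
\label{lem:link}
Let $K\subset(M,\xi)$ be an overtwisting link.
\begin{enumerate}
\item[(i)] Every class in $\calW(\xi)$ is nonzero on some component
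of~$K$.
\item[(ii)] The link $K$ remains overtwisting after surgery along a
sphere in $M\setminus K$ that is subcritical, or loose in $M\setminus K$.
\end{enumerate}
\end{lem}

\begin{proof}
A class that vanishes on all components of $K$ extends over the trace of
the surgery. So (i) follows from Lemma~\ref{lem:cobordism} and~(A). For
(ii), perform the surgery along $K$ first and apply~(C).
\end{proof}

Our weak fillings will be obtained by removing Lagrangian discs. In the
exact case this operation is well known, cf.~\cite{egl20}.

\begin{lem}
\label{lem:carve}
Let $(W,\omega)$ be a weak filling of $(M,\xi)$, and $\Delta\subset W$ a
Lagrangian disc with Legendrian boundary $\Lambda\subset M$. Suppose that
near $\Lambda$ the contact structure is induced by an outward Liouville
vector field tangent to~$\Delta$. Then the complement of a suitable
neighbourhood of $\Delta$ is a weak filling of the contact $(+1)$-surgery
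along~$\Lambda$.
\end{lem}

\begin{proof}
Near $\Lambda$ the filling is a piece of the symplectisation of a $1$-jet
neighbourhood. By the relative form of Weinstein's theorem, we can
therefore identify a neighbourhood of $\Delta$ with one of $\{p=0\}$ in
$T^*D^{n+1}$ in such a way that the given vector field becomes
$2q\,\partial_q-p\,\partial_p$. This formula extends it over the whole
neighbourhood. Remove the set $\{|p|<\delta\}$, which is a Weinstein
handle with cocore~$\Delta$, and round the corner. The new part of the
boundary is strongly convex, and the rest has not been changed.
\end{proof}

\section{A Brunnian Legendrian sphere}
\label{section:Legendrian}
Fix an integer $m\geq 1$. Let $(P,\lambda)$ be the completed linear
plumbing of $m$ copies of~$T^*S^2$, with zero sections $S_1,\dots,S_m$.
We denote the poles of $S_j$ by $p_{j-1},p_j$, so that the plumbing takes
place at $p_1,\dots,p_{m-1}$. Rotation about the polar axes defines a
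circle action on $P$ with fixed points $p_0,\dots,p_m$. Let
$U=\{|x|\leq 1\}\subset S_1$ be a cap, with normal coordinates $x$
centred at~$p_0$. We take $\lambda$ to be invariant and equal to
$y\cdot\rmd x$ on $T^*U\subset P$.

Let $\ell$ be the momentum map, obtained by evaluating $\lambda$ on the
generator of the action, and set $Z=\ell^{-1}(0)$. Choose great circles
$C_j\subset S_j$ through the poles such that the annuli $T^*C_j$ are
plumbed into a surface $A\subset P$. Then $Z$ is the union of the orbits
through~$A$. Rotation through $\pi$ acts on $A$ as the hyperelliptic
involution, so
\[ \Pi:=Z/S^1=A/\{\pm 1\} \]
is a plane with cone points $p_0,\dots,p_m$. By a \emph{ray} we mean a
properly embedded arc in $\Pi$ that runs from a cone point to infinity,
avoids the other cone points, and has a smooth preimage in~$A$. The
preimage of a ray in $Z$ is a Lagrangian plane. One example is the fibre
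$D:=T^*_{p_0}S_1$.

Choose a non-increasing function $\theta\colon[0,\infty)\rightarrow[0,\pi]$
with small support and equal to $\pi$ near~$0$. The Dehn twist $\tau_j$
moves a covector of length $r$ in $T^*S_j$ by the time $\theta(r)$ map of
the normalised geodesic flow. It is equivariant, restricts on $A$ to a
Dehn twist along~$C_j$, and induces on $\Pi$ a half twist exchanging
$p_{j-1}$ and~$p_j$. These half twists are standard generators
$b_1,\dots,b_m$ of the braid group $B_{m+1}$ of~$\Pi$,
cf.~\cite{khse02}. We fix an invariant Liouville domain $P_0$ with
completion $P$ whose interior contains the supports of all the~$\tau_j$.

\begin{lem}
\label{lem:Brunnian}
There are Dehn twists $g_1,\dots,g_k$, each conjugate to $\tau_1$ by a
word in $\tau_2,\dots,\tau_m$, such that the Lagrangian plane
\[ E:=g_1\cdots g_k\tau_1(D) \]
contains $p_0$ and has the following property. For each $j=1,\dots,m$,
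the ray of $E$ can be moved to that of $D$ by an isotopy, supported in
the interior of~$P_0$, that fixes $p_0$ and crosses no cone point other
than~$p_j$.
\end{lem}

\begin{proof}
The pure braids that become trivial on deleting the strand $p_0$ form a
free group. Its generators $x_1,\dots,x_m$ move $p_0$ once around
$p_1,\dots,p_m$, respectively. The iterated commutator
$w=[\dots[[x_1,x_2],x_3],\dots,x_m]$, read as $x_1$ for $m=1$, is
nontrivial, but it becomes trivial when any one strand is deleted.

Let $B_m$ be the subgroup generated by $b_2,\dots,b_m$. Deleting $p_0$ is
injective on~$B_m$, so $w\notin B_m$. By Dehornoy's
theorem~\cite{deho94}, a braid outside $B_m$ is represented by a word in
which $b_1$ occurs, and with exponents of one sign only. After replacing
$w$ by $w^{-1}$, if necessary, we may assume this sign to be positive.
Then
\[ w=(c_1b_1c_1^{-1})\cdots(c_{k+1}b_1c_{k+1}^{-1})\,c
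\quad\text{with $c_i,c\in B_m$.}\]
Conjugation does not affect the property of being a pure braid that is
trivialised by deleting any strand, so we can arrange that $c_{k+1}=1$.
Now substitute $\tau_j$ for~$b_j$. The twists $\tau_2,\dots,\tau_m$
fix~$D$, hence the ray of $E$ is the image under $w$ of the ray of~$D$.
\end{proof}

Next we consider $P\times\R$ with the contact form $\rmd t+\lambda$. On
$T^*U\times\R$ this form equals $\rmd u-x\cdot\rmd y$, where
$u:=t+x\cdot y$. Choose $r_0$ such that $|y|\leq r_0/2$ on
$P_0\cap T^*U$, and a non-increasing function
$f\colon[0,R]\rightarrow[0,T]$ with the following properties:
\begin{itemize}
\item $f=T$ on $[0,r_0]$,
\item $f(r)=(R-r)^{3/2}$ near $r=R$,
\item $|f'|<1$.
\end{itemize}
The front $u=\pm f(|y|)$ describes a standard Legendrian unknot
$\Lambda(D)$ in $T^*\Int(U)\times\R$. Over $P_0$ it coincides with
$D\times\{\pm T\}$.

Suppose that $D'$ is a Lagrangian plane that agrees with $D$ outside a
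compact subset of $\Int(P_0)$. We define $\Lambda(D')$ by replacing the
upper sheet $(D\cap P_0)\times\{T\}$ with the Legendrian lift of
$D'\cap P_0$ that has the same boundary. For large $T$ this is an
embedded Legendrian sphere, whose isotopy class does not depend on $T$
and~$f$.

On $\C$ we use action-angle coordinates $s\geq 0$ and $t\in\R/L\Z$, in
which the radial Liouville form is $s\,\rmd t$. For large $L$ we may then
regard any compact part of $P\times\R$ as lying in the hypersurface
$\{s=1\}$ of $P\times\C$.

\begin{lem}
\label{lem:disc}
For every nonzero class $a\in H^2(P;\R)$ there is a closed $2$-form
$\sigma$ on~$P$, representing a positive multiple of~$a$, such that the
following holds.
\begin{enumerate}
\item[(i)] For all $c\geq 1$ the form $c\,\rmd\lambda+\sigma$ is
symplectic. The vector field dual to $\lambda$ with respect to this form
is outwardly transverse to the levels of the cylindrical end
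$P\setminus\Int(P_0)$.
\item[(ii)] For large $T$ and $L$, the sphere $\Lambda(E)$ bounds an
embedded disc $\Delta$ in $P\times\{s\leq 1\}$ that is Lagrangian for
$\rmd\lambda+\sigma+\rmd s\wedge\rmd t$. Near $\Lambda(E)$ the form
$\sigma$ vanishes, and $\Delta$ is tangent to the Liouville vector field
of $\lambda+s\,\rmd t$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose small invariant balls $N_1,\dots,N_m$ about $p_1,\dots,p_m$,
disjoint from $E$ and~$T^*U$, and let $Z^{\circ}$ be the part of $Z$
outside their interiors. The set $Z^{\circ}\cup T^*U$ is connected and
homotopy equivalent to~$Z^{\circ}$, which is a circle bundle over a
planar surface with one fibre collapsed. Its second homology is generated
by the tori $Z\cap\partial N_j$, and these bound in~$P$. Hence $a$ has an
invariant representative $\sigma_0$ that vanishes near
$Z^{\circ}\cup T^*U$. We may take $\sigma_0$ to be pulled back from
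$\partial P_0$ on the end. Then $\sigma:=\varepsilon\sigma_0$ satisfies
(i) for small $\varepsilon>0$.

The momentum map for $\rmd\lambda+\sigma$ is $\ell+\varepsilon g$, where
$g$ is a primitive, up to sign, of the contraction of $\sigma_0$ with the
generator of the action. We normalise $g$ to vanish near
$Z^{\circ}\cup T^*U$. Since
\[ \langle a,[S_j]\rangle=\pm 2\pi\bigl(g(p_j)-g(p_{j-1})\bigr)
\quad\text{and}\quad g(p_0)=0,\]
there is a $j\geq 1$ with $g(p_j)\neq 0$. For small $\varepsilon$, the
point $p_j$ is the only critical point of $\ell+\varepsilon g$ in~$N_j$,
and it is nondegenerate of index~$2$. The critical value is small but
nonzero. So the zero level in $N_j$ is a solid torus with boundary
$Z\cap\partial N_j$, on which the circle acts freely. In other words, in
the reduced space the cone point $p_j$ has been replaced by a smooth
disc.

The isotopy of Lemma~\ref{lem:Brunnian} can be carried out in the union
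of $Z^{\circ}/S^1$ with this disc. It lifts to an isotopy $D_s$,
$s\in[1/2,1]$, of Lagrangian planes in $(P,\rmd\lambda+\sigma)$,
supported in $\Int(P_0)$, with $D_s=D$ for $s$ near~$1/2$ and $D_1=E$.
For $s$ near $1$ we arrange $D_s$ to be the image of $E$ under the time
$\log s$ map of the Liouville flow of~$\lambda$. This is possible because
these images lie in~$Z^{\circ}$.

The velocity of the isotopy defines a compactly supported closed $1$-form
on each plane~$D_s$. It follows that there are unique compactly supported
functions $h_s$ on $D_s$ for which
\[ \Gamma:=\{(z,s,T+h_s(z))\colon z\in D_s,\ 1/2\leq s\leq 1\} \]
is Lagrangian. These functions do not depend on~$T$, so we may assume
that $|h_s|<T$. By uniqueness, $h_s=0$ for $s$ near~$1/2$, and for $s$
near $1$ the part of $\Gamma$ over $P_0$ lies in the Liouville cone over
$\Lambda(E)$.

The unknot $\Lambda(D)$ bounds a Lagrangian disc in the symplectisation
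$T^*U\times\{0<s\leq 1\}\times\R$, which we take to be conical for
$s\geq 1/2$. The form $\sigma$ vanishes on this region. By the choice
of~$r_0$, the part of the disc over $P_0$ with $s\geq 1/2$ lies in the
two sheets $D\times[1/2,1]\times\{\pm T\}$. We obtain $\Delta$ by
replacing the upper sheet, over~$P_0$, with~$\Gamma$.
\end{proof}

We now turn to the effect of surgery on $\Lambda(E)$.

\begin{lem}
\label{lem:loose}
The sphere $\Lambda(\tau_1(D))\subset P\times\R$ is loose.
\end{lem}

\begin{proof}
The sphere lies over the union of $T^*U$ with a neighbourhood of~$S_1$.
After adding an invariant function to~$t$, we may assume that $\lambda$
is the canonical form of $T^*S^2$ there. Write $r\,\rmd\varphi$ for its
restriction to~$T^*C_1$, with $\varphi\in\R/2\pi\Z$. The half annulus
$\{r>0\}$ is a slice for the free part of the zero level. By the
neighbourhood theorem for coisotropic submanifolds, the contact form near
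this part of the zero level can be written as
\[ \rmd u-\varphi\,\rmd r+\ell\,\rmd\psi,\qquad u=t+r\varphi,\]
where $(\psi,\ell)\in T^*S^1$. Apart from its two poles, our sphere is
the product of the zero section of $T^*S^1$ with a Legendrian arc. The
front of this arc in the $(r,u)$-plane consists of the branches
\[ u_+(r)=\kappa f(r)-\int_r^{\infty}\theta(\rho)\,\rmd\rho,\qquad
u_-(r)=-\kappa f(r),\]
with $\kappa=1$. They meet in a cusp at $r=R$.

Now let $\kappa$ decrease towards~$0$. The functions $\theta$ and $f'$
have disjoint supports. So the slopes of the two branches agree modulo
$2\pi$ only where $\theta=f'=0$, and for $r<R$ we have
$u_+-u_-=2\kappa f>0$ at such points. The poles lie over the distinct
points $p_0$ and~$p_1$. Thus we get a Legendrian isotopy.

For small $\kappa$ the branches cross exactly once, and between the
crossing and the cusp all slopes are small. A cusp whose branches cross
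once is equivalent, by Legendrian Reidemeister moves, to a cusp with a
zigzag on one branch. The product of this zigzag with the zero section of
$T^*S^1$ gives a loose chart.
\end{proof}

\begin{lem}
\label{lem:untwist}
For large $T$ there is a link $K$ of Legendrian spheres in the complement
of $\Lambda(E)\subset P\times\R$ such that $\Lambda(E)$ becomes loose
after surgery along~$K$.
\end{lem}

\begin{proof}
Let $g$ be the Dehn twist along a Lagrangian sphere $V\subset P$, with
support in a Weinstein neighbourhood~$N$. It lifts to a strict
contactomorphism $\hat{g}$ of $P\times\R$ supported in $N\times\R$.
Surgery along a Legendrian lift of $V$ amounts to cutting out a box
$N\times[t_0,t_1]$ and regluing it with a Dehn twist along the top, see
\cite{avde21,koer17}. The result is contactomorphic to $P\times\R$ by a
map that equals the identity below the box and outside $N\times\R$, and
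$\hat{g}^e$ above the box. Here $e=\pm 1$ is a universal sign.

With our conventions we have $e=-1$. Indeed, contact $(+1)$-surgery along
the unknot $\Lambda(D)$, in the boundary of a large Liouville domain in
$P\times\C$, gives a strongly fillable manifold by the proof of
Lemma~\ref{lem:carve}. If $e$ were equal to~$1$, surgery along a lift of
$S_1$ between the two sheets would turn $\Lambda(D)$ into
$\Lambda(\tau_1(D))$. By Lemma~\ref{lem:loose} and~(B), this lift would
be an overtwisting sphere in that manifold, contrary to
Lemma~\ref{lem:link}\,(i).

Let $V_i$ be the sphere that belongs to the twist $g_i$ of
Lemma~\ref{lem:Brunnian}. Take $K$ to consist of lifts of
$V_1,\dots,V_k$, with their boxes stacked in this order from top to
bottom. For large $T$ all boxes lie between the two sheets of
$\Lambda(E)$. Surgery along $K$ then transforms $\Lambda(E)$ into
\[ \Lambda\bigl(g_k^{-1}\cdots g_1^{-1}(E)\bigr)=\Lambda(\tau_1(D)),\]
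which is loose.
\end{proof}

\section{Constructing the contact structures}
\label{section:construction}
For a subset $A\subset\pi_2(M)$ we write $A^{\perp}\subset H^2(M;\R)$ for
the subspace of classes that vanish on all elements of~$A$.

\begin{thm}
\label{thm:main}
Let $(M,\xi_0)$ be a closed, connected contact manifold of dimension
$2n+1\geq 5$. Let $A_1,\dots,A_r$ be non-empty finite subsets of
$\pi_2(M)$ on which $c_1(\xi_0)$ vanishes. Then $M$ carries a contact
structure $\xi$ homotopic to $\xi_0$ such that
\[ \calW(\xi_0)\setminus\bigcup_{i=1}^r A_i^{\perp}\;\subset\;
\calW(\xi)\;\subset\;H^2(M;\R)\setminus\bigcup_{i=1}^r A_i^{\perp}.\]
\end{thm}

We first construct a model. Write $H_m$ for the boundary connected sum of
$m$ copies of $S^2\times D^{2n}$.

\begin{prop}
\label{prop:model}
For all $m\geq 1$ and $n\geq 2$ there is a contact structure $\eta$ on
$\partial H_m$ such that
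\begin{enumerate}
\item[(i)] its homotopy class is induced by an almost complex structure
on $H_m$ with $c_1=0$;
\item[(ii)] $(\partial H_m,\eta)$ contains an overtwisting link;
\item[(iii)] $\calW(\eta)=H^2(\partial H_m;\R)\setminus\{0\}$.
\end{enumerate}
\end{prop}

Let $Q$ be a point if $n=2$, and $Q=S^{n-2}$ if $n\geq 3$. In the
Liouville manifold $P\times T^*Q\times\C$ consider the domain
\[ W:=\{F_1+F_2+s\leq 1\}.\]
Here $F_1,F_2\geq 0$ are proper functions on $P$ and~$T^*Q$. They vanish
on large Liouville subdomains, and they are strictly increasing functions
of the radial coordinate where they are positive. Thus $\partial W$
contains as large a compact part of $P\times T^*Q\times\R$ as we wish. In
particular, it contains the Legendrian submanifold $\Lambda(E)\times Q$.

If $n=2$, we set $W^+=W$ and $\Lambda^+=\Lambda(E)$. If $n\geq 3$, we
pick a point $z\in\Lambda(E)$ outside the loose chart provided by
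Lemma~\ref{lem:untwist}, and we define $W^+$ by attaching a Weinstein
handle of index $n-1$ along $\{z\}\times Q$. The model
$T^*\R^{n-1}\times\C^2$ of this handle contains the Lagrangian subspace
$\R^{n-1}\times\R^2$, which contains the core and is tangent to the
Liouville vector field. It meets the attaching region in a Legendrian
$S^{n-2}\times D^2$. By the Legendrian neighbourhood theorem we can choose
the attaching map so as to identify this with a product neighbourhood of
$\{z\}\times Q$ in $\Lambda(E)\times Q$. The handle then turns
$\Lambda(E)\times Q$ into a Legendrian sphere
$\Lambda^+\subset\partial W^+$.

Let $(Y,\zeta)$ be the result of contact $(+1)$-surgery
along~$\Lambda^+$. By Gray stability it does not change when we enlarge
$T$, $L$ or~$W$. The manifold $\partial W^+\setminus\Lambda^+$ is the
complement of a sphere of codimension $n+1\geq 3$ in~$Y$. So a class in
$H^2(Y;\R)$ is determined by its restriction to this subset. We also note
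that the projection $W\rightarrow P$ extends over~$W^+$, because it is
constant on the attaching sphere.

\begin{lem}
\label{lem:Y}
The manifold $(Y,\zeta)$ contains an overtwisting link. For every nonzero
$a\in H^2(P;\R)$, the set $\calW(\zeta)$ contains a class $\iota(a)$ that
agrees with the pull-back of $a$ on $\partial W^+\setminus\Lambda^+$.
\end{lem}

\begin{proof}
Choose a chart $\R^{n-2}\subset Q$. After adding to $t$ a function that
vanishes on the zero section, we can identify
$P\times T^*\R^{n-2}\times\R$ with $(P\times\R)\times\C^{n-2}$, where
$\C^{n-2}$ carries the radial Liouville form. Here $\Lambda(E)\times Q$
appears as $\Lambda(E)\times\R^{n-2}$. Let $K$ be the link of
Lemma~\ref{lem:untwist}. The product of a $6$-dimensional Weinstein
$3$-handle with a ball in $\C^{n-2}$ of any given radius is again a
Weinstein $3$-handle. So surgery along $K\times\{0\}$ can be performed in
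such a way that over a large ball it is the product with the surgery
along~$K$. This makes $\Lambda^+$ loose. By~(B), the link $K\times\{0\}$
is overtwisting in~$Y$.

Given~$a$, let $\sigma$ and $\Delta$ be as in Lemma~\ref{lem:disc}. Write
$\lambda_W$ for the Liouville form on~$W$. For $c\geq 1$ the form
$c\,\rmd\lambda_W+\sigma$ is a product symplectic form. By
Lemma~\ref{lem:disc}\,(i), the vector field dual to $\lambda_W$ with
respect to it points out of~$W$. This means that
\[ \lambda_W\w edge(c\,\rmd\lambda_W+\sigma)^n>0\quad\text{on $\partial W$},\]
so $\rmd\lambda_W+\sigma$ defines a weak filling.

For $n\geq 3$ we extend $\sigma$ by zero over the handle, which is
possible since $\sigma$ vanishes near $\Lambda(E)\times Q$. The
Lagrangian submanifold $\Delta\times Q\cong D^3\times S^{n-2}$ extends
through the handle by an $(n-1)$-handle that cancels the factor~$Q$. In
all cases, therefore, $\Lambda^+$ bounds a Lagrangian disc in a weak
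filling with underlying manifold~$W^+$. Every diffeomorphism of $S^2$
extends over~$D^3$, so the discs for different classes $a$ are all
compatible with one and the same parametrisation of~$\Lambda^+$, which is
the one we use for the surgery. Now apply Lemma~\ref{lem:carve} and
rescale the symplectic form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Let $W'\subset W^+$ be one of the fillings of $Y$ just constructed, so
that $W^+$ is obtained from $W'$ by attaching an $(n+1)$-handle. We first
determine the topology of~$W'$.

For $n=2$ we have $W^+\simeq\bigvee_m S^2$, and for $n\geq 3$,
\[ W^+\simeq(P\times S^{n-2})/(*\times S^{n-2})\simeq
\bigvee\nolimits_m S^2\vee\bigvee\nolimits_m S^n.\]
The complex tangent bundle of $W$ is trivial. For $n\geq 3$ we can modify
a trivialisation by a map that factors through~$Q$, so that it extends
over the handle. Thus $TW^+$ and $TW'$ are trivial.

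The manifold $W^+$ is built from handles of index at most~$n$, so
$\partial W^+$ is simply connected. Hence so are $Y$ and~$W'$. By general
position, the wedge of spheres can be mapped into~$W'$. Since
$H_{n+1}(W^+)=0$, the group $H_n(W')$ is an extension of $H_n(W^+)$ by
the infinite cyclic group generated by a meridian $\mu$ of~$\Lambda^+$.
The other homology groups of $W'$ and $W^+$ agree. It follows that $W'$
is homotopy equivalent to the wedge of $\bigvee_m S^2$ with a number of
further $n$-spheres, namely $\mu$ for $n=2$, and $m+1$ spheres for
$n\geq 3$. By duality, the pair $(W',Y)$ is $(n+1)$-connected.

These further spheres are therefore homotopic into~$Y$. The bundle
$\zeta$ is trivial over them, so we can represent them by disjoint
Legendrian spheres. We choose these to be loose in the complement of each
other and of the overtwisting link. Attach Weinstein handles along them.
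We obtain an almost complex manifold $W''\simeq\bigvee_m S^2$ with
$c_1=0$ and with simply connected contact boundary $(\partial W'',\eta)$.
By Smale's theorem~\cite{smal62}, $W''$ consists of a $0$-handle and $m$
handles of index~$2$. Being spin, it is diffeomorphic to~$H_m$. This
proves~(i), and (ii) follows from Lemma~\ref{lem:link}\,(ii).

The pull-back to $W'$ of any class $a\in H^2(P;\R)$ vanishes on the
attaching spheres. (For $n=2$, observe that $\mu$ bounds in~$W^+$.) So it
extends uniquely to~$W''$, and restriction to the boundary defines an
isomorphism $H^2(P;\R)\rightarrow H^2(\partial W'';\R)$. For $a\neq 0$
the extension restricts on $Y$ to $\iota(a)\in\calW(\zeta)$. By
Lemma~\ref{lem:cobordism}, every nonzero class lies in $\calW(\eta)$. The
zero class does not, by Lemma~\ref{lem:link}\,(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m_i$ be the number of elements of~$A_i$, and represent these
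elements by disjoint embedded spheres $\Sigma_{ij}\subset M$,
$j=1,\dots,m_i$. For each $i$ take a model $(\partial H_{m_i},\eta_i)$
with overtwisting link~$K_i$, and join it to $(M,\xi_0)$ by a Weinstein
$1$-handle away from~$K_i$.

Let $\Sigma'_{ij}$ be the sphere $S^2\times *$ in the boundary of the
$j$th summand of~$H_{m_i}$. Tube it to $-\Sigma_{ij}$, avoiding the belt
spheres of the $2$-handles. By general position, the resulting spheres
$\Sigma''_{ij}$ may be assumed to be disjoint from one another and from
all the~$K_i$. The first Chern class vanishes on them. So the contact
structure is trivial over~$\Sigma''_{ij}$, and there is an isotropic
monomorphism from $T\Sigma''_{ij}$ into it whose conformal symplectic
normal bundle is trivial. It is homotopic to the differential of the
inclusion, since the Stiefel manifold of $2$-frames in $\R^{2n+1}$ is
$2$-connected. By the $h$-principle, the link formed by the
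$\Sigma''_{ij}$ is smoothly isotopic, in the complement of the~$K_i$, to
a framed isotropic link. For $n\geq 3$ it is subcritical. For $n=2$ we
take each component to be loose in the complement of the others and of
the~$K_i$.

Attach Weinstein $3$-handles along this link. Together with the
$1$-handles they form a Liouville cobordism $X$ whose concave end is the
disjoint union of $M$ and the $\partial H_{m_i}$. Consider the almost
complex manifold
\[ \widehat{X}:=X\cup H_{m_1}\cup\dots\cup H_{m_r}.\]
In $\widehat{X}$ the $1$-handles cancel the $0$-handles of the~$H_{m_i}$,
and the $3$-handles cancel their $2$-handles. So $\widehat{X}$ is
diffeomorphic to $M\times[0,1]$. The convex end of $X$ is therefore a
copy of $M$ with a contact structure $\xi$ homotopic to~$\xi_0$. Moreover,
$\Sigma'_{ij}$ is homologous to $\Sigma_{ij}$ in~$\widehat{X}$.

Let $a\in H^2(M;\R)=H^2(\widehat{X};\R)$. By the last observation, $a$
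restricts to zero on $\partial H_{m_i}$ exactly when $a\in A_i^{\perp}$.
If $a$ lies in $\calW(\xi_0)$ and in none of the~$A_i^{\perp}$, then all
components of the concave end of $X$ are weakly fillable with class~$a$,
and Lemma~\ref{lem:cobordism} gives $a\in\calW(\xi)$. If
$a\in A_i^{\perp}$, then $a$ vanishes on the components of~$K_i$. This
link is overtwisting in $(M,\xi)$ by Lemma~\ref{lem:link}\,(ii), so
$a\notin\calW(\xi)$ by Lemma~\ref{lem:link}\,(i).
\end{proof}

\section{Examples}
\subsection{Prescribing the set of classes}
The two bounds in Theorem~\ref{thm:main} coincide as soon as $\xi_0$ is
weakly fillable for all classes.

\begin{cor}
\label{cor:cone}
Let $(M,\xi_0)$ be a closed, connected contact manifold of dimension at
least five with a strong filling $W$ such that
$H^2(W;\R)\rightarrow H^2(M;\R)$ is surjective. This holds, for instance,
if $\xi_0$ is Stein fillable and $\dim M\geq 7$. Let
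$V\subset H_2(M;\R)$ be the span of the spherical classes on which
$c_1(\xi_0)$ vanishes.
\begin{enumerate}
\item[(i)] In Theorem~\ref{thm:main} we have
$\calW(\xi)=H^2(M;\R)\setminus\bigcup_i A_i^{\perp}$.
\item[(ii)] If $V\neq 0$, then $\xi_0$ is homotopic to a weakly but not
strongly fillable contact structure.
\item[(iii)] If $\dim V\geq 2$, there are infinitely many such
structures, no two of which are contactomorphic.
\end{enumerate}
\end{cor}

\begin{proof}
A Stein filling of dimension $2n+2$ is obtained from its boundary by
attaching cells of dimension at least $n+1$. So the restriction map is
surjective for $n\geq 3$. Surjectivity implies $\calW(\xi_0)=H^2(M;\R)$,
whence (i) and~(ii). For~(iii), let $A_1,\dots,A_r$ be single spheres
whose classes span distinct lines in a fixed plane in~$V$. Then
$\calW(\xi)$ has exactly $2r$ connected components, and this number is a
contact invariant.
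\end{proof}

For example, part (ii) applies to the unit cotangent bundle of any closed,
connected, orientable manifold $N$ of dimension at least four for which
the Hurewicz map $\pi_2(N)\rightarrow H_2(N;\R)$ is nonzero.

\subsection{Simply connected manifolds}
Here all of $H_2(M)$ is spherical, and the statement becomes simpler.

\begin{cor}
\label{cor:simply}
Let $(M,\xi_0)$ be a simply connected, Stein fillable contact manifold of
dimension at least five. For any rational subspaces
$V_1,\dots,V_r\subset H^2(M;\R)$ containing $c_1(\xi_0)$ there is a
contact structure $\xi$ homotopic to $\xi_0$ with
\[ \calW(\xi)=H^2(M;\R)\setminus(V_1\cup\dots\cup V_r).\]
In particular, if $c_1(\xi_0)=0$, then $\xi_0$ is homotopic to a weakly
but not strongly fillable contact structure if and only if $b_2(M)>0$.
This structure can be chosen to be weakly fillable for every nonzero
class.
\end{cor}

\begin{proof}
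By the Hurewicz theorem, each $V_i$ is of the form $A_i^{\perp}$ with
$A_i$ as in Theorem~\ref{thm:main}. For $\dim M\geq 7$ the first claim
now follows from Corollary~\ref{cor:cone}.

In dimension five we replace $\xi_0$ by a homotopic structure to which
that corollary applies. By Barden's classification, see
\cite[Chapter~8]{geig08}, $M$ is the connected sum of a spin rational
homology sphere $M'$ and the boundary of a $6$-dimensional handlebody $H$
with one $0$-handle and $b_2(M)$ handles of index~$2$. Almost contact
structures on $M$ are classified by their first Chern class. The class
$c_1(\xi_0)\in H^2(M;\Z)=H^2(H;\Z)$ is realised by a subcritical Stein
structure on~$H$, and $M'$ has a Stein filling~\cite{geig08,bcs14}. All
classes in $H^2(M;\R)$ extend over the boundary connected sum of these
two fillings.

For the last claim take $r=1$ and $V_1=0$. Conversely, if $b_2(M)=0$,
every weakly fillable contact structure on $M$ is strongly fillable.
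\end{proof}

\begin{rem}
Every almost contact structure on a closed, simply connected $5$-manifold
is represented by a Stein fillable contact structure. The same is true on
closed, simply connected $7$-manifolds with torsion-free~$\pi_2$,
see~\cite{bcs14}. On these manifolds Corollary~\ref{cor:simply} therefore
applies to every homotopy class.
\end{rem}

\subsection{What is left}
\label{subsection:limits}
The components of an overtwisting link are spheres of Chern number zero.
So our method cannot separate weak from strong fillability when the space
$V$ of Corollary~\ref{cor:cone} is trivial. This happens for aspherical
manifolds, and for simply connected ones with $b_2=1$ and $c_1\neq 0$.
The latter is the only simply connected Stein fillable case that
Corollary~\ref{cor:simply} leaves undecided. We do not know, for
instance, whether the nontrivial $S^3$-bundle over $S^2$ carries a weakly
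but not strongly fillable contact structure. Nor do we claim that every
set $\calW(\xi)$ is the complement of a subspace arrangement.

\end{document}
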